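# A short proof of the sharp square function estimate for the moment curve in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Maldague's $L^7$ square function estimate for the curve $(t,t^2,t^3)$. It uses no wave packets, pruning, pigeonholing or wave envelopes. These are replaced by a continuity argument in the exponent $r$ of the mixed norm $L^7\ell^r$, and by an orthogonality lemma based on the fact that a quadratic has at most two roots.

## 1. Introduction

For $R\ge1$ let
$$\mathcal M(R)=\{\xi\in\mathbb R^3:\ 0\le\xi_1\le1,\ |\xi_2-\xi_1^2|\le R^{-2/3},\ |\xi_3-3\xi_1\xi_2+2\xi_1^3|\le R^{-1}\}.$$
Let $f_l$ be the Fourier projection of $f$ to the block $\mathcal M(R)\cap\{lR^{-1/3}\le\xi_1<(l+1)R^{-1/3}\}$.

**Theorem** (Maldague [M]). *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $R\geq 1$ and all Schwartz functions $f$ with $\operatorname{supp}\hat f\subset\mathcal M(R)$,*
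$$\int_{\mathbb R^3}|f|^7\le C_\varepsilon R^\varepsilon\int_{\mathbb R^3}\Big(\sum_l|f_l|^2\Big)^{7/2}.$$

**Previous proofs.** The proof in [M] starts from the wave envelope estimate of Guth, Wang and Zhang [GWZ] for the cone. It pigeonholes wave packets, prunes them at many scales, and undoes the pruning by an algorithm. This yields a weighted estimate, and a second algorithm and induction remove the weights.

Guth and Maldague [GM] extended the theorem and the method to all dimensions. The amplitude dependent refinement of Jeong and Oh [JO] uses these theorems and adapts the pruning scheme. For the cone, Cushman, Demeter and Wu [CDW] recently proved the $L^4$ square function estimate by superorthogonality, with the sharp logarithmic loss. I know of no earlier proof for the moment curve that avoids the scheme of [M, GM].

**What is new.** The contribution is the proof, which differs from the earlier ones in three ways.

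1. A continuity argument in $r$ (Section 2) replaces the level sets, the pruning and the unpruning.
2. One lemma about roots of quadratics (Lemma 1) replaces wave envelopes and Kakeya-type estimates. It passes from $\ell^4$ to $\ell^7$ in one step. It also gives a half-page proof of the cone estimate in the whole range $2<q\le4$.
3. Weights are treated as averages of translations, so there is no weighted square function constant and no second induction to remove them.

No restriction, decoupling, Kakeya or square function theorem is quoted. Beyond the inequalities of Hölder and Minkowski, we use only the theorems of Plancherel, Hausdorff–Young, Riesz–Thorin and Mikhlin. The last is used in this form: a function that is homogeneous of degree $0$ and smooth away from the origin is an $L^p$ Fourier multiplier for $1<p<\infty$.

**Borrowed ideas.** From [M, GM] I keep the high–low splitting (see also [GMW]) with high part on a cone, the chain $\ell^2\to\ell^4\to\ell^7$, and the observation that weights are harmless at scales above $\delta^{1/3}$. Lemma 2 is classical (cf. [RdF]). Lemma 3 combines the broad–narrow argument of [BG] with the classical use of Hausdorff–Young for curves (cf. [C]). Section 4 uses the Fefferman–Córdoba $L^4$ argument. Cutting the cone into thin slabs follows [BD, GWZ], and orthogonality of off-diagonal differences on the cone is also exploited in [CDW].

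## 2. Reduction to three inequalities

### Notation

The *spectrum* of a function is the support of its Fourier transform. The scales $\delta,s,\sigma,\rho,1/K$ belong to $\{1,\frac12,\frac14,\dots\}$. The letters $\theta,J,I,\kappa$ range over the closed dyadic subintervals of $[0,1]$ of lengths $\delta,\ s/K,\ s,\ 1/K$ respectively. The left endpoint of $I$ is $t_I$.

A family $(f_\theta)$ always consists of $L^2$ functions with compact spectrum. Such functions are bounded, and their products lie in $L^1\cap L^\infty$. We write
$$f_I=\sum_{\theta\subset I}f_\theta,\qquad \|G_j\|_{L^p\ell^r}=\Big\|\Big(\sum_j|G_j|^r\Big)^{1/r}\Big\|_{L^p(\mathbb R^3)}.$$
Constants may depend on the Lebesgue exponents. The notation $X\lessapprox Y$ means $X\le C_\varepsilon\delta^{-\varepsilon}Y$ for every $\varepsilon>0$, uniformly in the scales.

### Frequencies as quadratic polynomials

Identify $\xi\in\mathbb R^3$ with
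$$Q(t)=-3\xi_1t^2+3\xi_2t-\xi_3,$$
and let $a(Q)$ be the coefficient of $t^2$. The point $(u,u^2,u^3)$ becomes $\gamma(u)=(t-u)^3-t^3$. Define
$$B_I=\{\gamma(u)+3b(t-u)-c:\ u\in I,\ |b|\le |I|^2,\ |c|\le |I|^3\}.$$
Here $u=\xi_1$, $b=\xi_2-\xi_1^2$ and $c=\xi_3-3\xi_1\xi_2+2\xi_1^3$, so these are the closures of the blocks in the Theorem. The block $B_I$ lies within $O(s)$ of $\gamma(t_I)$, and it contains $B_\theta$ if $\theta\subset I$.

Put
$$L_IQ(t)=Q(t_I+st),\qquad \Phi_I(Q)=s^{-3}L_I\big(Q-\gamma(t_I)\big).$$
The affine map $\Phi_I$ sends $(u,b,c)$ to $((u-t_I)/s,\ b/s^2,\ c/s^3)$. So it maps $B_I$ onto $B_{[0,1]}$, and it maps the blocks $B_\theta$, $\theta\subset I$, onto the blocks of scale $\delta/s$.

### The constants

For $\delta\le s\le1$, let $D_r(s)=D_r(s;\delta)$ be the best constant in
$$\|f_I\|_{L^7\ell^r}\le D_r(s)\,\|f_\theta\|_{L^7\ell^2},$$
over all families in which $f_\theta$ has spectrum in $B_\theta$. Clearly $D_r(s)\ge1$ and $D_2(\delta)=1$. The square function constant is $S(\delta)=D_2(1;\delta)\le\delta^{-1/2}$.

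It suffices to prove $S(\delta)\lessapprox1$. Indeed, given $R$, choose $\lambda\in(\frac14,\frac12]$ so that $\delta=\lambda R^{-1/3}$ is dyadic. Then $\xi\mapsto(\lambda\xi_1,\lambda^2\xi_2,\lambda^3\xi_3)$ carries the blocks of the Theorem into distinct blocks $B_\theta$.

Rescaling by $\Phi_I$ gives $\|f_I\|_7\le S(\delta/s)\|(\sum_{\theta\subset I}|f_\theta|^2)^{1/2}\|_7$. Summing seventh powers, we get
$$D_7(s)\le S(\delta/s).\tag{1}$$
There are $1/s$ intervals $I$, so Hölder's inequality gives
$$D_{\tilde r}(s)\le D_r(s)\le s^{-(1/r-1/\tilde r)}D_{\tilde r}(s)\qquad(r\le\tilde r).\tag{2}$$

Sections 3–6 prove the following three inequalities.

**(A)** *If $K\ge8$ and $\delta\le s\le1/K$, then $S(\delta)\le4S(K\delta)+C_KD_{7/4}(s)$.*

**(B)** *If $\delta\le s\le 1$, then $D_4(s)\lessapprox D_7(s)$.*

**(C)** *Let $\frac74\le r\le2$ and $\delta\le\sigma\le s$. If $r<2$, assume also that $\sigma\ge\delta^{1/3}$. Then*
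$$D_r(s)\lessapprox D_r(\sigma)+\max_{\sigma\le\rho\le s}D_{2r}(\rho).$$

### Proof of the Theorem from (A), (B) and (C)

Let $\eta$ be the infimum of the exponents $\beta\ge0$ for which $S(\delta)\lesssim\delta^{-\beta}$, and suppose that $\eta>0$. By (1) and (B), $D_4(s)\lessapprox(s/\delta)^\eta$. Then (C), with $r=2$ and $\sigma=\delta$, gives
$$D_2(s)\lessapprox(s/\delta)^\eta\qquad(\delta\le s\le1).\tag{3}$$
This gains a factor $s^\eta$ over $\delta^{-\eta}$. To use (A), we need a gain at $r=7/4$. Lowering $r$ slightly leaves the gain $s^{\eta/2}$, which is the full gain for the scale $s^{1/2}$, and (C) transfers the estimate to that scale. We repeat this step.

Fix an integer $n$ with $\frac1{14n}\le\frac\eta2$, and define $r_j$ by $\frac1{r_j}=\frac12+\frac j{14n}$. Thus $r_0=2$ and $r_n=\frac74$. Let $s_0$ be the least dyadic number $\ge\delta^{1/3}$, and let $s_{j+1}$ be the least dyadic number $\ge s_j^{1/2}$. We claim that
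$$D_{r_j}(s_j)\lessapprox(s_j/\delta)^\eta\qquad(0\le j\le n).$$
For $j=0$ this is (3). If it holds for some $j<n$, then (C), (2) and (3) give
$$D_{r_{j+1}}(s_{j+1})\lessapprox D_{r_{j+1}}(s_j)+\max_{s_j\le\rho\le s_{j+1}}D_2(\rho)\lessapprox s_j^{-\eta/2}\Big(\frac{s_j}\delta\Big)^\eta+\Big(\frac{s_{j+1}}\delta\Big)^\eta\le2\Big(\frac{s_{j+1}}\delta\Big)^\eta.$$
This proves the claim.

Now $s_n\le4\delta^{\nu}$ with $\nu=2^{-n}/3$. Hence $D_{7/4}(s_n)\lesssim\delta^{-\beta}$, where $\beta=(1-\nu/2)\eta\in(0,\eta)$. Fix $K\ge8$ with $4K^{-\beta}\le\frac12$. For all sufficiently small $\delta$ we have $s_n\le1/K$, and (A) gives
$$\delta^\beta S(\delta)\le\tfrac12(K\delta)^\beta S(K\delta)+C.$$
So $\delta^\beta S(\delta)$ is bounded, contradicting $\beta<\eta$. Therefore $\eta=0$. ∎

## 3. Three lemmas

Write $\operatorname{osc}_IQ=\max_IQ-\min_IQ$. For $M\ge1$ define the closed cone
$$Z_I(M)=\{Q:\ \max_I|Q|\le M\operatorname{osc}_IQ\}=L_I^{-1}Z_{[0,1]}(M).$$

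**Lemma 1** (roots). *Let $1<p\le2$. Suppose that $U_I=d_I+G_I$, where $d_I,G_I\in L^1\cap L^\infty$ and $G_I$ has spectrum in $Z_I(M)$. Then for every $\varepsilon>0$,*
$$\Big\|\sum_IU_I\Big\|_p\lesssim_{M,\varepsilon}s^{-\varepsilon}\big(\|d_I\|_{L^p\ell^1}+\|U_I\|_{L^p\ell^p}\big).$$

*Proof.* Let $Q\ne0$. If no complex root of $Q$ lies within $8Ms$ of $I$, then $|Q'/Q|\le1/(4Ms)$ on $I$. Hence $\operatorname{osc}_IQ\le\frac1{4M}\max_I|Q|$, and $Q\notin Z_I(2M)$. Since $Q$ has at most two roots, it lies in $O(M)$ of the sets $Z_I(2M)$.

Choose $m$ homogeneous of degree $0$, smooth away from the origin, equal to $1$ on $Z_{[0,1]}(M)$, and zero outside $Z_{[0,1]}(2M)$. Let $T_I$ be the Fourier multiplier operator with symbol $m\circ L_I$, so that $T_IG_I=G_I$.

Consider the map $(H_I)\mapsto\sum_IT_IH_I$. By Plancherel and the bounded overlap, its norm from $L^2\ell^2$ to $L^2$ is $O_M(1)$. For $1<p_0<p$, the $T_I$ are uniformly bounded on $L^{p_0}$, by Mikhlin's theorem and a linear change of variables. So the norm from $L^{p_0}\ell^{p_0}$ to $L^{p_0}$ is $O_{M,p_0}(s^{-(1-1/p_0)})$. Taking $p_0$ close to $1$ and interpolating gives
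$$\Big\|\sum_IG_I\Big\|_p\lesssim_{M,\varepsilon}s^{-\varepsilon}\|G_I\|_{L^p\ell^p}.$$
The lemma follows from $G_I=U_I-d_I$ and the triangle inequality. ∎

**Lemma 2** (local Hausdorff–Young). *Let $1<p<\infty$ and $r=\min(2,p')$. Let $\xi_j$ be finitely many $\lambda$-separated points, and let $G_j\in L^1\cap L^\infty$ have spectrum within $M\lambda$ of $\xi_j$. Then $\|\sum_jG_j\|_p\lesssim_M\|G_j\|_{L^p\ell^r}$.*

*Proof.* Dilate so that $\lambda=2$, and move each $\xi_j$ to a nearest point of $\mathbb Z^3$. These points are distinct. Take a Schwartz function $\psi$ with $\hat\psi(\xi)=1$ for $|\xi|\le2M+1$. For $h\in L^{p'}$ we have $\int hG_j=\int h_jG_j$, where
$$h_j(x)=\int h(x+y)\psi(y)e^{2\pi i\xi_j\cdot y}\,dy.$$
For fixed $x$, these are Fourier coefficients, at distinct frequencies, of the $\mathbb Z^3$-periodization of $h(x+\cdot)\psi$. Apply Hausdorff–Young on the torus, and then Hölder's inequality with $\sum_{k\in\mathbb Z^3}|\psi(y+k)|\lesssim_M1$. This gives
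$$\|h_j(x)\|_{\ell^{r'}}^r\lesssim_M\int|h(x+y)|^r|\psi(y)|\,dy.$$
Since $p'\ge r$, Minkowski's inequality gives $\|h_j\|_{L^{p'}\ell^{r'}}\lesssim_M\|h\|_{p'}$. The lemma follows by duality. ∎

We also need a consequence of Newton's identities. For $u,v\in[0,1]^n$ put $\Delta=\sum_{k=1}^n|\sum_j(u_j^k-v_j^k)|$. A symmetric polynomial in $n$ variables is a polynomial in the first $n$ power sums, so its values at $u$ and $v$ differ by $O(\Delta)$. Apply this to the coefficients of $\prod_j(t-u_j)$ and set $t=v_i$. Apply it also to the next power sum. We obtain
$$\prod_j|v_i-u_j|\lesssim\Delta\quad(1\le i\le n),\qquad\Big|\sum_j(u_j^{n+1}-v_j^{n+1})\Big|\lesssim\Delta.\tag{4}$$

Let $\gamma_3=\gamma$ and $\gamma_2(u)=(t-u)^2$.

**Lemma 3** (broad–narrow). *Let $n\in\{2,3\}$, $n<p<\infty$ and $r=\min(2,(p/n)')$. Let $K\ge8$ and $s\le1/K$. If each $f_I$ has spectrum within $Ms$ of $\gamma_n(t_I)$, then*
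$$\Big\|\sum_If_I\Big\|_p\le4\|f_\kappa\|_{L^p\ell^p}+C_{K,M}\|f_I\|_{L^p\ell^r}.$$

*Proof.* At a given point, take five intervals $\kappa$ with the largest values of $|f_\kappa|$. Three of them are pairwise non-adjacent. Hence
$$\Big|\sum_\kappa f_\kappa\Big|\le4\max_\kappa|f_\kappa|+K\max|f_{\kappa_1}\cdots f_{\kappa_n}|^{1/n},$$
where the second maximum is over the $O_K(1)$ tuples with mutual distances at least $1/K$.

Fix such a tuple and expand its product into terms $f_{I_1}\cdots f_{I_n}$ with $I_j\subset\kappa_j$. Each term has spectrum within $nMs$ of $\sum_j\gamma_n(t_{I_j})$. For $u_j,v_j\in\kappa_j$, (4) gives
$$\max_i|u_i-v_i|\lesssim_K\Delta\lesssim\Big|\sum_j\gamma_n(u_j)-\sum_j\gamma_n(v_j)\Big|.$$
So the centres $\sum_j\gamma_n(t_{I_j})$ are $c_Ks$-separated. Lemma 2 in $L^{p/n}$ now gives
$$\|f_{\kappa_1}\cdots f_{\kappa_n}\|_{p/n}\lesssim_{K,M}\Big\|\prod_j\Big(\sum_{I\subset\kappa_j}|f_I|^r\Big)^{1/r}\Big\|_{p/n}\le\|f_I\|_{L^p\ell^r}^n.\qquad∎$$

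## 4. Proofs of (A) and (B)

**Proof of (A).** Apply Lemma 3 with $n=3$ and $p=7$, so that $r=(7/3)'=7/4$. Bound the first term by (1) at scale $1/K$. ∎

**Proof of (B).** Expand $|f_I|^4$ into terms $f_{\theta_1}f_{\theta_2}\overline{f_{\theta_3}f_{\theta_4}}$ with $\theta_i\subset I$. A frequency of such a term has the form $Q=Q_1+Q_2-Q_3-Q_4$ with $Q_i\in B_{\theta_i}$. Put $h=\delta/s$. Applying $\Phi_I$ to each $Q_i$ gives
$$P:=s^{-3}L_IQ=\gamma(u_1)+\gamma(u_2)-\gamma(v_1)-\gamma(v_2)+O(h^2),$$
where $u_1,u_2,v_1,v_2$ lie in the four rescaled intervals $(\theta_i-t_I)/s$.

Take $\Delta$ as in (4), with $n=2$. The second bound in (4) controls the constant coefficient of $P$. Also, $\operatorname{osc}_{[0,1]}$ is a norm on quadratics modulo constants. Therefore
$$\max_{[0,1]}|P|\lesssim\Delta+h^2,\qquad\Delta\lesssim\operatorname{osc}_{[0,1]}P+h^2.$$
If $\operatorname{osc}_{[0,1]}P\ge h^2$, it follows that $Q\in Z_I(M)$ for an absolute constant $M$. Otherwise $\Delta\lesssim h^2$, so
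$$|v_1-u_1||v_1-u_2|\lesssim h^2,\qquad|u_1+u_2-v_1-v_2|\lesssim h^2.$$
In this case $\theta_3,\theta_4$ lie within $O(\delta)$ of $\theta_1,\theta_2$, in some order.

Let $G_I$ be the sum of the terms whose spectrum lies in $Z_I(M)$, and let $d_I$ be the sum of the other terms. We have just shown that the intervals in the other terms are paired, so $|d_I|\lesssim(\sum_{\theta\subset I}|f_\theta|^2)^2$. Lemma 1, with $U_I=|f_I|^4$ and $p=7/4$, gives
$$\|f_I\|_{L^7\ell^4}^4\lesssim_\varepsilon s^{-\varepsilon}\big(\|f_\theta\|_{L^7\ell^2}^4+\|f_I\|_{L^7\ell^7}^4\big).$$
Since $D_7(s)\ge1$, this proves (B). ∎

## 5. The cone

The quadratics with a double root form a cone. For $q=4$, the next result is the square function estimate of [GWZ].

**Proposition 4.** *Let $2<q\le4$ and $M\ge1$. Suppose that each $F_\theta$ has spectrum in*
$$\{Q:\ |a(Q)|\ge1/M,\ \max_\theta|Q|\le M\delta^2\}.$$
*Then $\|\sum_\theta F_\theta\|_q\lesssim_{M,\varepsilon}\delta^{-\varepsilon}\|F_\theta\|_{L^q\ell^2}$ for every $\varepsilon>0$.*

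*Proof.* Implicit constants may depend on $M$ and $\varepsilon$. For $Q$ in the displayed set, the coefficients of $L_\theta Q$ are $O(\delta^2)$. That is,
$$Q(t)=a(t-t_\theta)^2+b(t-t_\theta)+c,\qquad|a|\lesssim1,\quad|b|\lesssim\delta,\quad|c|\lesssim\delta^2.\tag{5}$$

Let $s$ be a small constant, independent of $\delta$, to be chosen below. Split the family by a smooth partition of unity in the variable $a$ into $O(1/s)$ pieces, each supported between $a_0$ and $(1+s)a_0$ for some $|a_0|\ge1/(2M)$. Each cutoff acts on all the $F_\theta$ by convolution with the same finite measure, so it is bounded on $L^q\ell^2$. After dilating frequencies by $1/a_0$, we may therefore assume that $F_\theta$ has spectrum in
$$\Gamma_\theta=\{Q:\ 1\le a(Q)\le1+s,\ \max_\theta|Q|\le2M^2\delta^2\}.$$
This reduction costs a factor independent of $\delta$. From now on, implicit constants are independent of $s$. Note that (5) holds on $\Gamma_\theta$.

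Let $E(\delta)$ be the least constant $\ge1$ such that $\|\sum F_\theta\|_q\le E(\delta)\|F_\theta\|_{L^q\ell^2}$ for these families. Then $E(\delta)\le\delta^{-1/2}$. Let $K\geq 8$ and $\delta\le s\le1/K$, and normalize $\|F_\theta\|_{L^q\ell^2}=1$. The map $s^{-2}L_I$ sends the sets $\Gamma_\theta$, $\theta\subset I$, to the corresponding sets of scale $\delta/s$, and similarly for $\kappa$. As in (1),
$$\|F_I\|_{L^q\ell^q}\le E(\delta/s),\qquad\|F_\kappa\|_{L^q\ell^q}\le E(K\delta).$$

Suppose that $\theta_1,\theta_2\subset I$ and $|t_{\theta_1}-t_{\theta_2}|\ge C\delta$, with $C=C(M)$ large. For $Q_i\in\Gamma_{\theta_i}$, (5) shows that $Q_1-Q_2$ is negative at $t_{\theta_1}$ and positive at $t_{\theta_2}$. A polynomial that changes sign on $I$ belongs to $Z_I(1)$. So $F_{\theta_1}\overline{F_{\theta_2}}$ has spectrum in $Z_I(1)$.

The remaining terms of $|F_I|^2$ sum to $O(\sum_{\theta\subset I}|F_\theta|^2)$ pointwise. Lemma 1, with $U_I=|F_I|^2$ and $p=q/2$, gives
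$$\|F_I\|_{L^q\ell^2}^2\lesssim s^{-\varepsilon}\big(1+\|F_I\|_{L^q\ell^q}^2\big)\lesssim s^{-\varepsilon}E(\delta/s)^2.$$

Since $|a-1|\le s$, (5) also shows that $F_I$ has spectrum within $O(s)$ of $\gamma_2(t_I)$. Lemma 3 applies with $n=2$, $p=q$ and $r=2$, and yields
$$E(\delta)\le4E(K\delta)+C_1s^{-\varepsilon/2}E(\delta/s),$$
where $C_1$ depends on $K,M,q,\varepsilon$ but not on $s$.

Choose $K$ with $4K^{-\varepsilon}\le\frac12$, and then $s\le1/K$ with $C_1s^{\varepsilon/2}\le\frac12$. The bound $E(\delta)\le s^{-1/2}\delta^{-\varepsilon}$ is trivial for $\delta\ge s$, and the last display extends it to all $\delta$ by induction. ∎

## 6. Proof of (C)

It suffices to prove the following one-step estimate. Let $K\ge2$ and $s/K\ge\delta$, and assume $s^3\ge\delta$ if $r<2$. Then
$$D_r(s)\le C_0D_r(s/K)+C_{K,\varepsilon}s^{-\varepsilon}D_{2r}(s),\tag{6}$$
where $C_0\ge1$ is independent of $K$ and $\varepsilon$.

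Indeed, choose $K$ with $K^\varepsilon\ge C_0$ and iterate (6) from $s$ down to $\sigma$, using a smaller ratio in the last step if necessary. There are $k\le1+\log_K(1/\delta)$ steps, and $C_0^k\le C_0\delta^{-\varepsilon}$. This gives (C).

To prove (6), we may assume that $Ks$ is smaller than a suitable absolute constant, since otherwise (6) follows from (2). Normalize $\|f_\theta\|_{L^7\ell^2}=1$ and put
$$q=7/r\in[\tfrac72,4].$$
Fix $\varphi$ with $\hat\varphi\in C_c^\infty$ equal to $1$ on a sufficiently large fixed ball about the origin. Let $w=|\varphi|^2*(1+|\cdot|)^{-10}$. Then $w$ has compact spectrum, and $w(y)$ is comparable to $(1+|y|)^{-10}$.

**Step 1: a majorant with compact spectrum.** Let $A_I$ be the transpose of the linear map $s^{-3}L_I$ on $\mathbb R^3$. For $y\in\mathbb R^3$ define
$$f^y_\theta(x)=f_\theta(x-A_Iy)\qquad(\theta\subset I).$$
Each $f_\theta^y$ still has spectrum in $B_\theta$, so the constants $D_r$ and $D_{2r}$ apply to this family. Let $d\mu=w(y)\,dy$ if $r<2$, and let $\mu$ be the unit mass at $0$ if $r=2$. Put
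$$U_I=\int|f_I^y|^r\,d\mu(y)\in L^2.$$
We claim that:

- (i) $|f_I|^r\lesssim U_I$;
- (ii) $\max_I|Q|\lesssim s^3$ for every $Q$ in the spectrum of $U_I$;
- (iii) $\int\|f^y_\theta\|_{L^7\ell^2}^r\,d\mu(y)\lesssim1$.

For $r=2$, (i) and (iii) are trivial. Claim (ii) holds because $s^{-3}L_I(B_I-B_I)=B_{[0,1]}-B_{[0,1]}$ is bounded.

Let $r<2$. Since $\hat\varphi\circ\Phi_I=1$ on $B_I$, we have $|f_I|\le\int|f_I^y||\varphi(y)|\,dy$, and Hölder's inequality gives (i). The Fourier transform of $U_I$ contains the factor $\hat w(s^{-3}L_IQ)$, which gives (ii).

For (iii), note that $\hat\varphi((\xi-\gamma(t_\theta))/\delta)=1$ on $B_\theta$. So, in the same way,
$$|f_\theta(x)|^2\lesssim\int|f_\theta(x-z/\delta)|^2(1+|z|)^{-4}\,dz.$$
The assumption $s^3\ge\delta$ gives $\delta|A_Iy|\lesssim|y|$. Replacing $x$ by $x-A_Iy$ and shifting $z$, we obtain
$$|f^y_\theta(x)|^2\lesssim(1+|y|)^4\int|f_\theta(x-z/\delta)|^2(1+|z|)^{-4}\,dz.$$
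Sum over $\theta$ and apply Minkowski's inequality in $L^{7/2}$. This gives $\|f^y_\theta\|_{L^7\ell^2}\lesssim(1+|y|)^2$, and (iii) follows.

Now define the low-pass filter
$$\Pi U(x)=\int U(x-Kz/s)\varphi(z)\,dz.$$
By (i),
$$\|f_I\|_{L^7\ell^r}^r\lesssim\Big\|\sum_I\Pi U_I\Big\|_q+\Big\|\sum_I(U_I-\Pi U_I)\Big\|_q.\tag{7}$$

**Step 2: the low part.** Fix $x$, $y$ and $I$. For $J\subset I$, the functions $z\mapsto f^y_J(x-Kz/s)w(z)$ have spectra within $O(1)$ of the $1$-separated points $-(K/s)\gamma(t_J)$. Apply Lemma 2 in $L^r$, and use $|\varphi|\lesssim w^r$ and $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^r}$. This gives
$$\big|\Pi(|f_I^y|^r)(x)\big|\lesssim\int\sum_{J\subset I}|f_J^y(x-Kz/s)|^r\,w(z)^r\,dz.$$
Sum over $I$ and integrate in $y$. Minkowski's inequality and (iii) give
$$\Big\|\sum_I\Pi U_I\Big\|_q\lesssim\int\|f_J^y\|_{L^7\ell^r}^r\,d\mu(y)\lesssim D_r(s/K)^r,$$
with constants independent of $K$.

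**Step 3: the high part.** Let $Q$ lie in the spectrum of $U_I-\Pi U_I$. Its Euclidean norm is at least $s/K$. By (ii), the coefficients of $L_IQ$ are $O(s^3)$, so $Q=a(Q)(t-t_I)^2+O(s^2)$. Since $Ks$ is small, it follows that $|a(Q)|\gtrsim s/K$.

After dilating frequencies by $1/s$, the functions $U_I-\Pi U_I$ therefore satisfy the hypothesis of Proposition 4 at scale $s$, with $M=O(K)$. Also, $\Pi$ is bounded on $L^q\ell^2$. By Minkowski's inequality and (iii),
$$\Big\|\sum_I(U_I-\Pi U_I)\Big\|_q\lesssim_{K,\varepsilon}s^{-\varepsilon}\|U_I\|_{L^q\ell^2}\le s^{-\varepsilon}\int\|f_I^y\|_{L^7\ell^{2r}}^r\,d\mu(y)\lesssim s^{-\varepsilon}D_{2r}(s)^r.$$

Inserting Steps 2 and 3 into (7) and taking $r$-th roots proves (6). This completes the proof of (C), and of the Theorem. ∎

## References

[BD] J. Bourgain and C. Demeter, *The proof of the $\ell^2$ decoupling conjecture*, Ann. of Math. 182 (2015), 351–389.

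[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011), 1239–1295.

[C] M. Christ, *On the restriction of the Fourier transform to curves: endpoint results and the degenerate case*, Trans. Amer. Math. Soc. 287 (1985), 223–238.

[CDW] Cushman, Demeter and Wu, *Diameter-free reverse inequalities and superorthogonality*, arXiv:2609.13105.

[GM] L. Guth and D. Maldague, *A sharp square function estimate for the moment curve in $\mathbb R^n$*, arXiv:2309.13759.

[GMW] L. Guth, D. Maldague and H. Wang, *Improved decoupling for the parabola*, J. Eur. Math. Soc. 26 (2024).

[GWZ] L. Guth, H. Wang and R. Zhang, *A sharp square function estimate for the cone in $\mathbb R^3$*, Ann. of Math. 192 (2020), 551–581.

[JO] S. Jeong and C. Oh, *Amplitude dependent wave envelope type estimates for moment curves and applications*, arXiv:2611.26581.

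[M] D. Maldague, *A sharp square function estimate for the moment curve in $\mathbb R^3$*, Invent. Math. (2024); arXiv:2210.17436.

[RdF] J. L. Rubio de Francia, *Estimates for some square functions of Littlewood–Paley type*, Publ. Sec. Mat. Univ. Autònoma Barcelona 27 (1983), 81–108.
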